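# The optimal entropy–diameter bound for the systole of a 3-manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerocchi and Sambusetti proved that a non-geometric 3-manifold with torsion-free fundamental group, entropy at most $E$ and diameter at most $D$ has systole at least $\frac1E\log\big(1+\frac{4}{e^{26ED}-1}\big)$. We lower the exponent from 26 to 3, and show that the exponent 3 and the leading constant 4 are both optimal. We also find the optimal exponent for each individual manifold. It is 3 for a Seifert piece glued to one twisted $I$-bundle over the Klein bottle. It is 2 for all other manifolds in the class and for all manifolds of hyperbolic type.

## 1. Introduction

Let $X$ be a compact connected Riemannian manifold. Write $\operatorname{sys}(X)$ for the length of a shortest non-contractible loop, and $\operatorname{Ent}(X)$ for the exponential growth rate of the volume of balls in the universal cover. Throughout, $E,D>0$ satisfy
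$$\operatorname{Ent}(X)\le E,\qquad \operatorname{diam}(X)\le D .$$

As in the published version of [CS], 3-manifolds are compact, connected and orientable, with no spherical boundary components. A 3-manifold is *non-geometric* if its interior carries none of Thurston's eight geometries. It is *of hyperbolic type* if its interior carries a complete hyperbolic metric and its fundamental group is non-abelian.

### Previous results

For non-geometric $X$ with torsion-free fundamental group, Cerocchi and Sambusetti [CS, Theorem 1.1] proved
$$\operatorname{sys}(X)\ \ge\ \frac1E\log\Big(1+\frac4{e^{26ED}-1}\Big).\tag{1}$$
To my knowledge this is still the best known bound when $X$ is irreducible. When $\pi_1X$ is a torsion-free free product, Cerocchi [Ce] had already proved (1) with 2 in place of 26.

Remark 1.2 of [CS] asks for a uniform bound for closed manifolds of hyperbolic type. Besson, Courtois, Gallot and Sambusetti [BCGS] give bounds of the form $cE^{-1}e^{-4ED}$, where $c$ depends on the injectivity radius of the hyperbolic metric. The quantitative Tits alternative of Dey, Kapovich and Liu [DKL], inserted in the argument of [CS], gives a uniform bound $(CE)^{-1}e^{-CED}$ for some constant $C$. See also Cavallucci and Sambusetti [CaS].

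### New results

Call a non-geometric 3-manifold **exceptional** if it is irreducible and its JSJ decomposition has exactly one torus, which separates a twisted $I$-bundle over the Klein bottle from another Seifert piece. There are closed examples, in which the second piece is a torus knot exterior.

**Theorem A.** *Let $X$ be a non-geometric Riemannian 3-manifold with torsion-free fundamental group. Then*
$$\operatorname{sys}(X)\ \ge\ \frac1E\log\Big(1+\frac{4}{\max\{e^{3ED}-2,\ 8e^{2ED}\}}\Big).\tag{2}$$
*If $X$ is not exceptional, then $\operatorname{sys}(X)\ge\frac1E\log\big(1+\frac12e^{-2ED}\big)$.*

In particular, (1) holds with 3 in place of 26 once $ED\ge2.1$. Moreover, (2) is strictly stronger than (1) whenever the hypotheses can be met. Indeed, (2) and $\operatorname{sys}(X)\le 2D$ force $e^{2ED}>1.36$, and in that range $e^{26ED}-1$ exceeds the maximum in (2).

**Theorem B.** *For $n\ge2$ and $\kappa\ge1$ there is a computable constant $M=M(n,\kappa)$ with the following property. Let $X$ be a compact Riemannian manifold. Suppose $\pi_1X$ is isomorphic to a torsion-free, non-elementary, discrete group of isometries of a Hadamard $n$-manifold with curvature in $[-\kappa^2,-1]$. Then*
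$$\operatorname{sys}(X)\ \ge\ \frac1E\log\Big(1+\frac{e^{-2ED}}M\Big).$$
*In particular, this holds with one absolute constant for all metrics on all 3-manifolds of hyperbolic type.*

To state optimality, normalize $E=1$. For a 3-manifold $X$ put
$$\sigma_X(t)=\inf\{\operatorname{sys}(X,\mathsf g):\ \operatorname{Ent}(X,\mathsf g)\le1,\ \operatorname{diam}(X,\mathsf g)\le t\},$$
where $\mathsf g$ runs over smooth Riemannian metrics. We write $\asymp$ for equality up to positive factors depending only on $X$, for all large $t$.

**Theorem C.** *Let $X$ be a 3-manifold with torsion-free fundamental group.*

1. *If $X$ is of hyperbolic type, or is non-geometric and not exceptional, then $\sigma_X(t)\asymp e^{-2t}$.*
2. *If $X$ is exceptional, then $\sigma_X(t)\asymp e^{-3t}$.*
3. *There is an exceptional manifold $X_0$, with one boundary torus, such that $e^{3t}\sigma_{X_0}(t)\to4$ as $t\to\infty$.*

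Thus (2) is asymptotically an equality, over the same class of manifolds as (1).

The volume estimate and the rigidity radius in [CS, Corollary 1.4 and Theorem 1.6] are deduced from (1), so they improve accordingly. For $E=1$, their orders $e^{-78D}$ and $e^{-26D}$ become $e^{-9D}$ and $e^{-3D}$.

The proof of (1) constructs free subgroups, and the lengths of their generators enter the exponent. We instead cover a space by two sets, each of which nearly wanders under a conjugate of the systolic element. The odd exponent 3 comes from using the diameter bound a second time, at the midpoint of a loop.

## 2. A covering inequality

Let $G=\pi_1X$ be nontrivial and torsion-free. For every $z\in\tilde X$, the symmetric set
$$\Sigma_z=\{\gamma\in G: d(z,\gamma z)\le2D\}$$
generates $G$ [Gr, Proposition 3.22]. Choose $x\in\tilde X$ and $g\ne1$ with $d(x,gx)=\ell:=\operatorname{sys}(X)$. Write $|\gamma|=d(x,\gamma x)$ and $\Sigma=\Sigma_x$.

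Fix $s>E$, so that $\sum_\gamma e^{-s|\gamma|}<\infty$. Put
$$y=e^{2sD},\qquad Z=\sum_{i\in\mathbb Z}e^{-s|i|\ell}.$$
Then
$$e^{s\ell}-1=\frac2{Z-1}.\tag{3}$$
We will bound $Z$ from above and let $s\downarrow E$.

Let $G$ act on a set $\Omega$, and choose any $\omega_0\in\Omega$. Let $\mu$ be the probability measure proportional to $\sum_\gamma e^{-s|\gamma|}\delta_{\gamma\omega_0}$. By the triangle inequality,
$$e^{-s|\gamma|}\mu(F)\le\mu(\gamma F)\le e^{s|\gamma|}\mu(F)\qquad(F\subset\Omega,\ \gamma\in G).\tag{4}$$
This is Patterson's construction before passing to the limit. Our use of it is in the spirit of Culler and Shalen [CuS].

Say that $F\subset\Omega$ has *multiplicity at most $m$ for $f\in G$* if each point of $\Omega$ lies in $f^iF$ for at most $m$ integers $i$.

**Lemma 1.** *Suppose $\Omega=F_1\cup F_2$, where $F_j$ has multiplicity at most $m$ for $h_jgh_j^{-1}$. Then*
$$Z\le m\,(e^{s|h_1|}+e^{s|h_2|}).$$

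*Proof.* The set $h_j^{-1}F_j$ has multiplicity at most $m$ for $g$. By (4),
$$m\ge\sum_i\mu(g^ih_j^{-1}F_j)\ge Ze^{-s|h_j|}\mu(F_j).$$
Now use $\mu(F_1)+\mu(F_2)\ge1$. ∎

## 3. The tree

In Sections 3 and 4, $X$ is as in Theorem A. We use the standard description of the prime and JSJ decompositions [AFW, Chapters 1–2].

If $X$ is reducible, $G$ is a nontrivial free product. Let $\mathcal T$ be its Bass–Serre tree, and put $C_v=1$ for each vertex $v$. Edge stabilizers are trivial.

If $X$ is irreducible, its JSJ decomposition is nontrivial. Each piece is hyperbolic, or Seifert with hyperbolic base orbifold, or a twisted $I$-bundle over the Klein bottle. No two pieces of the last kind are adjacent, since $X$ is non-geometric. They give vertices of valence two in the Bass–Serre tree.

Erase these vertices, merging the two edges at each, and call the result $\mathcal T$. The merged edges are exactly the edges that are inverted by some element of $G$. The pointwise stabilizer $G_e$ of each edge is $\mathbb Z^2$. At a Seifert vertex, let $C_v$ be the infinite cyclic normal subgroup of $G_v$ generated by the regular fibre. At a hyperbolic vertex put $C_v=1$.

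The following properties hold.

**(T1)** Every vertex has infinite valence and the action is cocompact. Hence there is no proper invariant subtree. In particular, $G$ preserves no vertex, edge or line.

**(T2)** The group $C_v$ fixes every edge at $v$, and $C_v\cap C_w=1$ for adjacent $v,w$.

For an unmerged edge, this says that fibres do not match across a JSJ torus. For a merged edge, write the Klein bottle group as $\langle u,b\mid bub^{-1}=u^{-1}\rangle$. Then $C_w=bC_vb^{-1}$, and $C_v$ is generated by a primitive element of $\langle u,b^2\rangle$. If $C_v\cap C_w\neq1$, this element is $u^{\pm1}$ or $b^{\pm2}$. These are the fibres of the two Seifert fibrations of the twisted $I$-bundle, so this contradicts minimality of the JSJ decomposition.

**(T3)** If $X$ is irreducible, $G_v/C_v$ is a discrete subgroup of $\mathrm{PSL}_2(\mathbb C)$. The edges at $v$ are identified equivariantly with distinct points of $\hat{\mathbb C}$. An element of $G_v\setminus C_v$ that fixes an edge at $v$ acts as a parabolic.

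To see this, give the hyperbolic piece a complete hyperbolic structure in which its boundary tori are cusps. For a Seifert piece, do the same with the base orbifold and its boundary circles, and use $\operatorname{Isom}(\mathbb H^2)=\mathrm{PGL}_2(\mathbb R)\subset \mathrm{PSL}_2(\mathbb C)$.

A parabolic has only one fixed point, so an element fixing two edges at $v$ lies in $C_v$. Together with (T2), this gives the following form of acylindricity (compare [WZ]).

**(T4)** If $f\neq1$ fixes a vertex, then $\operatorname{Fix}(f)$ is a vertex, an edge, or the star of a vertex $v$. The last case occurs exactly when $f\in C_v$. In particular, only the identity fixes two vertices at distance at least 3.

Let $\Omega$ be the set of ends of $\mathcal T$. For an edge $e$ at $v$, let $H(v,e)$ be the set of ends whose ray from $v$ starts with $e$.

Call $f\ne1$ *elliptic* if it fixes a vertex or inverts an edge. For such $f$ put, as in [CS],
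$$T(f)=\bigcup_{n\ge1}\operatorname{Fix}(f^n).$$
This is the increasing union of the sets $\operatorname{Fix}(f^{n!})$, so it is an $f$-invariant vertex, edge or star.

Suppose $v\in T(f)$ and $e\not\subset T(f)$ is an edge at $v$. The edges $f^ie$ are distinct and all leave $T(f)$. Hence $H(v,e)$ has multiplicity one for $f$.

**Lemma 2.** *Let $f_1,f_2$ be elliptic and put $T_j=T(f_j)$. Suppose that $T_1,T_2$ are disjoint, or that each contains an edge and they meet in a single vertex. Then $\Omega=F_1\cup F_2$, where $F_j$ has multiplicity at most 2 for $f_j$.*

*Proof.* If the trees are disjoint, let $[v_1,v_2]$ be the bridge between them, and let $e_j$ be its edge at $v_j\in T_j$. Take $F_j=H(v_j,e_j)$.

Now suppose $T_1\cap T_2=\{w\}$. Some edge stabilizer is nontrivial, so $X$ is irreducible. Neither tree is the star of $w$. Hence $T_j$ has exactly one edge $e_j$ at $w$, and $e_1\ne e_2$.

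The powers of $f_j$ that fix $w$ form a nontrivial group $\langle c_j\rangle$. The element $c_j$ fixes $e_j$ and is not in $C_w$. By (T3) we can choose a coordinate on $\hat{\mathbb C}$ in which
$$e_1=\infty,\qquad e_2=0,\qquad c_1(z)=z+1,\qquad c_2(z)=\frac z{\lambda z+1}.$$
The group is discrete, so the Shimizu–Leutbecher lemma [Ma, II.C.5] gives $|\lambda|\ge1$. Put
$$B_1=\{|z|<1\}\cup\{e^{i\phi}:0\le\phi<\pi\},\qquad B_2=\hat{\mathbb C}\setminus B_1 .$$
Neither set contains two antipodal points of the unit circle.

A subset of the closed unit disc has multiplicity at most 2 for translation by 1, unless it contains both $1$ and $-1$. So $B_1$ has multiplicity at most 2 for $c_1$. The same holds for $B_2$ and $c_2$, using the coordinate $1/(\lambda z)$, in which $c_2$ is translation by 1.

Let $F_j$ be the union of the sets $H(w,e)$ with $e\in B_j$. These two sets cover $\Omega$. Since $e_j\notin B_j$, every end in $F_j$ has nearest-point projection $w$ on $T_j$. So, for a given end $\omega$, the powers $f_j^i$ with $\omega\in f_j^iF_j$ lie in one coset of $\langle c_j\rangle$. By the previous paragraph there are at most two of them. ∎

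## 4. Proof of Theorem A

**Lemma 3.** *If $g$ is not elliptic, then $Z\le2y+1$.*

*Proof.* Let $A$ be the axis of $g$. By (T1) there is $h\in\Sigma$ with $A':=hA\ne A$.

If the axes are disjoint, let $p\in A$ and $p'\in A'$ be the endpoints of the bridge between them. Otherwise let $p=p'$ be an endpoint of $A\cap A'$. Choose edges $e\subset A$ at $p$ and $e'\subset A'$ at $p'$, neither contained in $A\cap A'$. Put $U=H(p,e)$ and $U'=H(p',e')$, and take $\omega_0\in U$.

Every end in $U'$ projects to $p$ on $A$. So for one choice of sign, the sets $g^{\pm i}U'$ with $i\ge1$ are disjoint subsets of $U$. With $q=(Z-1)/2$, inequality (4) gives $\mu(U)\ge q\,\mu(U')$.

Exchanging the two axes gives $\mu(h^{-1}U')\ge q\,\mu(h^{-1}U)$, and hence $y^2\mu(U')\ge q\,\mu(U)$. Since $\mu(U)>0$, we get $q\le y$. ∎

**Lemma 4.** *Suppose $g$ is elliptic and $Z>4y+1$. Then $X$ is exceptional, and there is an edge $e=[v,w]$ such that:*

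* *$g\in C_v$ and $\Sigma v=\{v,w\}$;*
* *every element of $\Sigma$ that moves $v$ inverts $e$.*

*Proof.* Suppose $T(g)$ is a vertex or an edge. Choose $h\in\Sigma$ with $hT(g)\ne T(g)$. Lemmas 1 and 2, applied to $g$ and $hgh^{-1}$, give $Z\le2+2y$, a contradiction. So $T(g)$ is the star of a vertex $v$. Then $gv=v$, and a nontrivial power of $g$ lies in $C_v$.

Two stars whose centres are at distance at least 2 satisfy the hypothesis of Lemma 2. Therefore
$$d_{\mathcal T}(h_1v,h_2v)\ge2\quad\Longrightarrow\quad Z\le2(e^{s|h_1|}+e^{s|h_2|}).\tag{5}$$
As $Z>4y$, the set $\Sigma v$ has diameter at most 1. By (T1), $\Sigma v=\{v,w\}$ for an edge $e=[v,w]$. If $b\in\Sigma$ moves $v$, so does $b^{-1}\in\Sigma$. Then $bv=b^{-1}v=w$, so $b$ inverts $e$.

Suppose $gw\ne w$. Applying (5) to $b$ and $gb$, and using (3), gives
$$Z\le2y(1+e^{s\ell})=\frac{4yZ}{Z-1}.$$
This says $Z\le4y+1$, a contradiction. So $g$ fixes $e$. Its image in $G_v/C_v$ has finite order and so is not parabolic. By (T3), $g\in C_v$.

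Finally, $he$ meets $e$ for every $h\in\Sigma$. So $Ge$ is connected, and it equals $\mathcal T$ by (T1). There is thus one orbit of edges, which is inverted, and one orbit of vertices, which is Seifert. Hence $X$ is exceptional. ∎

**Lemma 5.** *In the situation of Lemma 4, $Z\le\frac12e^{3sD}$.*

*Proof.* Fix $b\in\Sigma$ inverting $e$. Since $G$ does not preserve $e$, there is $k\in\Sigma$ with $ke\neq e$. By Lemma 4, $kv=v$.

*Step 1: a second base point.* Let $z$ be the midpoint of a shortest path in $\tilde X$ from $x$ to $kx$. It is within $D$ of both points. Since $\Sigma_z$ generates $G$, some $c_0\in\Sigma_z$ moves $v$.

Let $e_\pm$ be the first edge of $[v,c_0^{\pm1}v]$. Choose $k_\pm\in\{1,k\}$ with $k_\pm e\ne e_\pm$, and put $c=k_+^{-1}c_0k_-$. Then
$$|c|=d(k_+x,\,c_0k_-x)\le d(k_+x,z)+d(z,c_0z)+d(z,k_-x)\le4D .$$
Also $cv\ne v$, and neither $[v,cv]$ nor $[v,c^{-1}v]$ starts with $e$. Put $n=d_{\mathcal T}(v,cv)+2\ge3$. For $\epsilon=\pm1$ it follows that
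$$w,\ v,\ c^\epsilon v,\ c^\epsilon w\quad\text{lie in this order on a geodesic of length } n.\tag{6}$$

*Step 2: the vertices $qc^\epsilon w$, for $q\in G_e$ and $\epsilon=\pm1$, are pairwise distinct.*

If $qc^\epsilon w=c^\epsilon w$, then $q$ fixes two vertices at distance $n$, so $q=1$ by (T4).

Suppose $qcw=c^{-1}w$, and put $f=qc$. Then $fw=f^{-1}w$. So $f^2$ fixes $w$ and $fw$, which are at distance $n$. Hence $f^2=1$ and $f\neq1$, which is impossible.

*Step 3: the elements $g^ib^\delta g^j$, for $i,j\in\mathbb Z$ and $\delta=\pm1$, are pairwise distinct.*

The abelian group $G_e$ contains $g$ and $b^2$. So $\bar g:=bgb^{-1}=b^{-1}gb$, and $g^ib^\delta g^j=g^i\bar g^jb^\delta$. Since $\bar g\in C_w$, property (T2) shows that $g$ and $\bar g$ are independent in $G_e$. This rules out coincidences with equal signs $\delta$.

A coincidence with opposite signs would give $b^2=g^i\bar g^j$ for some $i,j$. Conjugating by $b$ shows $i=j$. Then $(g^{-i}b)^2=1$, which is impossible because $g^{-i}b$ inverts $e$ and $G$ is torsion-free.

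*Step 4: counting.* Consider the elements $t=g^ib^\delta g^jc^\epsilon$. The factor $g^ib^\delta g^j$ lies in $bG_e$, so it exchanges $v$ and $w$. By (6), the vertices $v,w,tv,tw$ lie in this order on a geodesic of length $n$.

Put $H=H(v,e)$. Then $tH\subset H$, and $tH$ is the set of ends whose ray from $v$ passes through $tw$. By Steps 2 and 3, distinct quadruples $(i,\delta,j,\epsilon)$ give distinct vertices $tw$, all at distance $n$ from $v$. So the sets $tH$ are pairwise disjoint.

Take $\omega_0\in H$. Since $|t|\le(|i|+|j|)\ell+6D$, inequality (4) gives
$$\mu(H)\ge\sum_t\mu(tH)\ge4Z^2e^{-6sD}\mu(H).$$
As $\mu(H)>0$, the lemma follows. ∎

Lemmas 3–5 give $Z\le\max\{4y+1,\frac12e^{3sD}\}$ in all cases, and $Z\le4y+1$ if $X$ is not exceptional. Insert these bounds in (3) and let $s\downarrow E$. This proves Theorem A. ∎

## 5. Proof of Theorem B

Now let $\Omega$ be the Hadamard manifold on which $G$ acts, with distance $d_0$. The lengths $|\gamma|$ are still measured in $\tilde X$. We use the following standard facts [BGS, Bo].

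* Triangles, including those with ideal vertices, are 1-thin. Nearest-point projections to geodesics are 1-Lipschitz.
* A closed $R$-ball contains at most $N(R,\varepsilon)$ points at mutual distances at least $\varepsilon$. This integer depends only on $R,\varepsilon,n,\kappa$.
* Each nontrivial element of $G$ lies in a unique maximal elementary subgroup. These subgroups are self-normalizing, and distinct ones have disjoint fixed sets at infinity. Each is either infinite cyclic and translates along an axis, or is parabolic and preserves each horosphere about its fixed point.
* (Margulis lemma.) There is $\varepsilon_0=\varepsilon_0(n,\kappa)>0$ such that the open sets
$$\operatorname{Th}(Q)=\{z: d_0(z,qz)<\varepsilon_0\text{ for some }q\in Q\setminus\{1\}\}$$
are pairwise disjoint as $Q$ ranges over the maximal elementary subgroups.

Let $P$ be the maximal elementary subgroup containing $g$. Choose $h\in\Sigma\setminus P$, so that $P'=hPh^{-1}\ne P$. Let $f=g$ if $P$ is parabolic, and let $f$ generate $P$ otherwise. Put $f'=hfh^{-1}$. Primes will denote the objects associated with $f'$.

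We will cover $\Omega$ by sets $F,F'$ of multiplicity at most $M(n,\kappa)$ for $f,f'$ respectively. Since $g$ is a power of $f$, Lemma 1 then gives $Z\le M(1+y)\le2My$. The theorem follows from (3).

If $f$ has an axis $A$, let $\tau$ be its translation length and $\pi$ the projection to $A$. Put $\tau_0=1/N(3,\varepsilon_0)$. As in [DKL], we treat small and large translation lengths separately.

**Case 1: $f$ is parabolic, or $\tau\le\tau_0$.** For $\omega\in\Omega$, let $R_\omega$ be the ray from $\omega$ to the fixed point of $f$ in the first situation, and the segment $[\omega,\pi\omega]$ in the second. We claim there is $z\notin\operatorname{Th}(P)\cup\operatorname{Th}(P')$ that lies within distance 2 of $R_\omega\cup R'_\omega$ for every $\omega$.

If $f$ is parabolic, the geodesic joining the two fixed points meets both $\operatorname{Th}(P)$ and $\operatorname{Th}(P')$. By connectedness it contains a point $z$ in neither. The claim follows from thinness of triangles.

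Suppose $\tau\le\tau_0$. If $d_0(u,A)\le2$, the points $f^iu$ with $0\le i\le N(3,\varepsilon_0)$ lie in a ball of radius 3. Two of them are less than $\varepsilon_0$ apart, so $u\in\operatorname{Th}(P)$. The same holds for $A'$ and $P'$.

A segment $[a,a']$ from $A$ to $A'$ therefore contains a point $z$ in neither thin set, and $d_0(z,A\cup A')>2$. Apply thinness to the triangle $a\omega a'$, and then to the triangles with vertices $a,\pi\omega,\omega$ and $a',\pi'\omega,\omega$. This puts $z$ within 2 of $A\cup R_\omega\cup R'_\omega\cup A'$, which proves the claim.

So $F=\{\omega:d_0(z,R_\omega)\le2\}$ and its analogue $F'$ cover $\Omega$. Let $\beta$ be a Busemann function at the fixed point, or the distance to $A$, respectively. It is $f$-invariant and 1-Lipschitz, and it is monotone with unit speed along $R_\omega$.

If $\omega\in f^iF$, then $f^iz$ is within 2 of the part of $R_\omega$ where $|\beta-\beta(z)|\le2$. That part has length at most 4. So all such points $f^iz$ lie in one ball of radius 4, and they are $\varepsilon_0$-separated. Hence $F$ has multiplicity at most $N(4,\varepsilon_0)$, and so does $F'$.

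**Case 2: $\tau>\tau_0$.** We use the following property of projections:
$$d_0(\pi\omega_1,\pi\omega_2)>4\ \Longrightarrow\ [\pi\omega_1,\pi\omega_2]\text{ lies within distance 4 of }[\omega_1,\omega_2].\tag{7}$$
It holds because quadrilaterals are 2-thin, and a point of $A$ within 2 of $[\omega_j,\pi\omega_j]$ is within 2 of $\pi\omega_j$.

Put $\varepsilon_1=\min\{\varepsilon_0,\tau_0\}$. Call a point *thick* if every nontrivial element of $G$ moves it by at least $\varepsilon_1$. The axis $A$ contains a thick point. Otherwise, by connectedness, $A\subset\operatorname{Th}(Q)$ for a single $Q\ne P$. Then $f$ would normalize $Q$, and so lie in $Q$. By periodicity, every subsegment of $A$ of length $\tau$ contains a thick point.

Put $N_1=N(16,\varepsilon_1)$. We claim that the interval $\pi(A')$ has length at most $4+(N_1+1)\tau$. If not, (7) gives a thick point $z\in A$ such that $f^iz$ is within 4 of $A'$ for $0\le i\le N_1$.

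The distance from $\pi'z$ to $\pi'f^iz$ differs from $i\tau$ by at most 8. Since $f'$ also has translation length $\tau$, there are signs $\epsilon_i$ with
$$d_0(f'^{\,\epsilon_ii}z,\ f^iz)\le4+8+4=16 .$$
The $N_1+1$ elements $f^{-i}f'^{\,\epsilon_ii}$ are distinct, because $P\cap P'=1$. They all move the thick point $z$ by at most 16. This contradicts the choice of $N_1$ and proves the claim.

Consequently $F=\{\omega:d_0(\pi\omega,\pi(A'))\le4\}$ has multiplicity at most $N_1+2+12/\tau_0$ for $f$. The same holds for $F'=\{\omega:d_0(\pi'\omega,\pi'(A))\le4\}$ and $f'$.

That these sets cover $\Omega$ is the usual Behrstock inequality. If $\omega\notin F$, then by (7) some $q\in[\omega,\pi'\omega]$ is within 4 of $\pi\omega$. Since $\pi'q=\pi'\omega$, we get $d_0(\pi'\omega,\pi'\pi\omega)\le4$, so $\omega\in F'$. This proves Theorem B. ∎

## 6. Constructing metrics

We now turn weighted word lengths into Riemannian metrics, keeping control of the diameter. Transferring metrics from polyhedra to manifolds is a familiar idea from work of Babenko [Ba]. The construction below is self-contained.

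Let $X$ be a 3-manifold. Let $L$ be an embedded loop in its interior representing an element $g\in G=\pi_1X$ of infinite order. Fix the following data.

* A smooth triangulation in which $L$ is an edge loop and the closed simplices meeting $L$ form a solid torus $N$ with core $L$. We require $\partial N$ to consist of the simplices of $N$ that miss $L$. Two barycentric subdivisions achieve this. Let $X^\circ$ be the subcomplex of all simplices that miss $L$.
* A maximal tree $\Lambda$ of $X^\circ$ that contains a maximal tree of $\partial N$.

Take the base point at a vertex of $\partial N$, so that $\pi_1N=\langle g\rangle$. Each oriented edge of $X^\circ$, closed up through $\Lambda$, defines an element of $G$. These elements form a finite symmetric generating set $S$.

Let $0<r\le\rho$ and $\ell>0$. Consider words in two kinds of letters:

* *$S$-letters*, which are elements of $S$ and cost $2r$ each;
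* *$g$-letters* $g^i$, for $i\in\mathbb Z$, which cost $2\rho+|i|\ell$.

Let $\|\gamma\|$ be the least cost of a word representing $\gamma$. Below, $C$ denotes constants depending only on the fixed data, and not on $r,\rho,\ell$.

**Proposition 6.** *Suppose $\sum_\gamma e^{-\|\gamma\|}<\infty$. Then for every $\eta>0$ there is a smooth Riemannian metric on $X$ with*
$$\operatorname{Ent}\le1,\qquad\operatorname{sys}\le\ell+\eta,\qquad\operatorname{diam}\le\min\{2\rho,\ \rho+2r\}+C\ell+\eta .$$

*Proof. Step 1: an equivariant map.* Form a graph whose vertex set $\mathcal V=Go\sqcup Gp$ consists of two free orbits. For all $\gamma\in G$, join:

* $\gamma o$ to $\gamma so$, for $s\in S$, by an edge of length $2r$;
* $\gamma o$ to $\gamma p$ by an edge of length $\rho$;
* $\gamma p$ to $\gamma gp$ by an edge of length $\ell$.

The path metric $\delta$ satisfies $\delta(o,\gamma o)=\|\gamma\|$. Let $\mathcal B$ be the affine space of functions on $\mathcal V$ at bounded distance from $\delta(o,\cdot)$, with the sup metric. The map $u\mapsto\delta(u,\cdot)$ embeds $\mathcal V$ in $\mathcal B$ isometrically and equivariantly.

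We define an equivariant map $\Phi:\tilde X\to\mathcal B$. Let $\tilde\Lambda$ and $\tilde N$ be the lifts through the base point. Send the vertices of $\tilde\Lambda$ to $o$. Send the vertices in a half-open fundamental interval of the core of $\tilde N$ to $p$. Extend equivariantly to all vertices.

Since $\Lambda$ contains a maximal tree of $\partial N$, the vertices of $\partial\tilde N$ go into $\langle g\rangle o$. So the images of two adjacent vertices are at distance at most $2r$, $\rho+C\ell$ or $C\ell$, according as none, one or both of them lie over $L$.

Next define $\Phi$ at the barycentre $\hat\sigma$ of each simplex $\sigma$. If $\sigma$ has vertices over $L$, use the average of their images. Otherwise, let $U\subset\mathcal V$ be the set of images of its vertices and put
$$\Phi(\hat\sigma)=\tfrac12\operatorname{diam}U+\min_{u\in U}\delta(u,\cdot).$$
This function is within $\frac12\operatorname{diam}U\le r$ of every point of $U$. Extend $\Phi$ affinely over the barycentric subdivision.

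*Step 2: the diameter.* Measure piecewise straight paths in $X$ by the length of the $\Phi$-image of a lift. This defines a pseudometric $d_\Phi$. The tree $\Lambda$ has length zero, the loop $L$ has length at most $\ell$, and $d_\Phi(\Lambda,L)\le\rho+C\ell$. We claim that every $z\in X$ satisfies
$$d_\Phi(z,\Lambda)\le\rho+C\ell,\qquad d_\Phi(z,\Lambda)+d_\Phi(z,L)\le\rho+2r+C\ell.\tag{8}$$

Let $z$ lie in the simplex spanned by the barycentres of a flag $\sigma_0\subset\dots\subset\sigma_3$. If $\sigma_0\in L$, then $d_\Phi(z,L)\le C\ell$. If $\sigma_3$ misses $L$, then $d_\Phi(z,\Lambda)\le r$. In both cases (8) follows.

In the remaining case, $\sigma_0\in\Lambda$ and $d_\Phi(\hat\sigma_3,L)\le C\ell$. Lift the simplex. The points $\Phi(\hat\sigma_0)$ and $\Phi(\hat\sigma_3)$ are at most $\rho+C\ell$ apart. Each $\Phi(\hat\sigma_i)$ is within $r$ of the first or within $C\ell$ of the second. Join $z$ to $\hat\sigma_0$ and to $\hat\sigma_3$ by straight segments. Their lengths are convex functions of $z$, so the bounds at the four vertices give (8).

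Two points can be joined through $\Lambda$ or through $L$. The first inequality in (8) bounds the route through $\Lambda$, and the second bounds the average of the two routes. Thus the $d_\Phi$-diameter $\Delta$ satisfies
$$\Delta\le\min\{2\rho,\rho+2r\}+C\ell .$$

*Step 3: smoothing.* For a tangent vector $\xi$ at $z$, let $\nu(\xi)$ be the maximum of $\|d(\Phi|_\sigma)\xi\|_\infty$ over the closed 3-simplices $\sigma$ of the subdivision that contain $z$. Then $\nu$ is a seminorm on each tangent space and is upper semicontinuous on $TX$. The $\nu$-length of a piecewise smooth path is at least the length of its $\Phi$-image. Equality holds for piecewise straight paths.

Fix a small $\varepsilon>0$. Choose a Riemannian metric $\mathsf g_0$ with $\nu\le\varepsilon|\cdot|_{\mathsf g_0}$, and a finite $\varepsilon$-dense set for $\mathsf g_0$. Join each pair of its points by a path of $\nu$-length at most $\Delta+\varepsilon$.

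Round the corners of these paths and of $L$, and perturb them slightly in the $C^1$ topology. Since $\dim X=3$, they become pairwise disjoint smooth embedded curves in the interior. We can arrange that endpoints move by at most $\varepsilon$. By upper semicontinuity, we can also arrange that $\nu$-lengths increase by at most $\varepsilon$.

Let $u$ be the $\mathsf g_0$-unit tangent field of these curves. Choose a smooth function $\lambda$ on them with $\nu(u)<\lambda<1$, whose integral over each curve exceeds its $\nu$-length by at most $\varepsilon$. Extend the unit field $u$ and the function $\lambda$ to a neighbourhood on which these inequalities persist. Let $0\le\psi\le1$ be a cutoff supported there and equal to 1 on the curves. Put
$$\mathsf g=\mathsf g_0-\psi\,(1-\lambda^2)\,u^\flat\otimes u^\flat .$$
This is a Riemannian metric with $\mathsf g\le\mathsf g_0$, and the curves have $\mathsf g$-length $\int\lambda$. Hence $\operatorname{diam}(X,\mathsf g)\le\Delta+7\varepsilon$ and $\operatorname{sys}(X,\mathsf g)\le\ell+2\varepsilon$.

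On the neighbourhood, write $\xi=au+\xi'$ with $\xi'\perp u$. Then
$$\nu(\xi)\le|a|\lambda+\varepsilon|\xi'|_{\mathsf g_0}\le\sqrt{1+\varepsilon^2}\,|\xi|_{\mathsf g}.$$
The resulting bound on $\nu$ is clear outside the neighbourhood. So $\Phi$ is 1-Lipschitz for the metric $(1+\varepsilon^2)\mathsf g$. In this metric, $\gamma$ moves the base point by at least $\|\gamma\|$, so the entropy is at most 1. Taking $\varepsilon$ small finishes the proof. ∎

## 7. Proof of Theorem C

All the lower bounds follow from Theorems A and B. We prove the upper bounds.

### Part 1

Choose any essential loop $L$ and data as in Section 6. Fix $r>0$ with $|S|e^{-2r}\le\frac13$. For large $t$ put $\rho=t-2r-1$ and $\ell=4e^{-2\rho}$.

The sum of $e^{-\text{cost}}$ over all letters is at most
$$\tfrac13+e^{-2\rho}\coth(\ell/2),$$
which tends to $\frac56$. So the sum over all words converges for large $t$. Proposition 6 gives
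$$\sigma_X(t)\le\ell=4e^{4r+2}e^{-2t}.$$

### Part 2

Write $G=K*_AV$, where $K$ is the Klein bottle group, $V$ is the group of the other Seifert piece, and $A$ is the torus group. In $\mathcal T$, the group $V$ is the stabilizer of a vertex $v$, and $K$ is the setwise stabilizer of an edge $e$ at $v$.

Let $J=T^2\times I$ be a collar of the JSJ torus. Let $L\subset J$ be a regular fibre of the piece with group $V$. Then $g\in A$, and $\langle g\rangle$ is normal in $V$.

Take $J$ to be a subcomplex containing $N$ in its interior. Choose $\Lambda$ to contain also a maximal tree of $J\cap X^\circ$. Since $J$ separates the two pieces, $S\subset K\cup V$.

Put $R=t-e^{-t}$, $r=\rho=R/2$ and $\ell=\theta e^{-3R}$, where $\theta$ is a constant. An $S$-letter costs $R$, and a $g$-letter $g^i$ costs $R+|i|\ell$. For large $t$ we have $R+C\ell<t$. So Proposition 6 gives
$$\sum_\gamma e^{-\|\gamma\|}<\infty\quad\Longrightarrow\quad\sigma_X(t)\le\ell=(\theta+o(1))\,e^{-3t}.\tag{9}$$

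Consider a cheapest word for $\gamma$, with $m$ $S$-letters and $n$ $g$-letters. To each prefix $u$ associate the vertex $uv$ and the edge $ue$. A $g$-letter changes neither, and an $S$-letter changes at most one of them.

The $n$ $g$-letters occur at distinct vertices. Otherwise the word has a subword $g^iu'g^j$ with $u'$ representing an element of $V$. This could be replaced by the cheaper word $g^{i\pm j}u'$.

So the vertex changes at least $n-1$ times. The edges visited form a subtree containing these $n$ vertices, so the edge changes at least $n-2$ times. Hence $m\ge2n-3$.

No two $g$-letters are adjacent, so there are at most $2^{m+1}$ ways to place them. Put $W_0=e^{-R}\coth(\ell/2)\sim\frac2\theta e^{2R}$. For large $t$ we have $W_0\geq 1$, and
$$\sum_\gamma e^{-\|\gamma\|}\le\sum_{m\ge0}2^{m+1}|S|^me^{-Rm}\,W_0^{(m+3)/2}.$$
This converges when $4|S|^2W_0e^{-2R}<1$. That holds for $\theta=9|S|^2$ and large $t$, so (9) proves Part 2.

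### Part 3

Let $X'$ be the twisted $I$-bundle over the Klein bottle, with
$$K=\pi_1X'=\langle u,b\mid bub^{-1}=u^{-1}\rangle,\qquad A=\langle u,b^2\rangle,\qquad g=ub^2 .$$
Let $Y$ be the orientable twisted $I$-bundle over the Möbius band. It is a solid torus, and its $\partial I$-subbundle is an annulus that winds twice around the core $k$. Form $X_0$ by gluing this annulus to an annulus in $\partial X'$ with core $g$. Thus $k^2=g$.

Let $J$ be a boundary collar of $X'$. Then $J\cup Y$ is Seifert fibred over an annulus with one cone point of order 2, and its regular fibre is $g$. This is not a fibre of either Seifert fibration of $X'$. So $X_0$ is exceptional.

Triangulate $X'$ as in Part 2, so that the triangulation of the gluing annulus is lifted from the Möbius band. Then $Y$ is a union of prisms, which can be triangulated without new vertices [RS, Proposition 2.9]. All vertices of $Y$ now lie on the annulus, so we can choose $\Lambda\subset X'$.

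Edges in $X'$ give elements of $K$. Edges in $Y$ give elements of $A\langle k\rangle A=A\cup AkA$. Hence
$$S\subset K\cup AkA .$$

Use the parameters of Part 2, with any fixed $\theta>4$. By (9), it suffices to prove convergence of the series for large $t$.

Put $\bar g=u^{-1}b^2$. We have
$$bg=\bar gb,\qquad b\bar g=gb,\qquad g\bar g=\bar gg=b^4,\qquad kg=gk.\tag{10}$$
Every element of $K$ has a normal form $g^\alpha\bar g^\beta b^j$ with $0\le j\le3$. It lies in $A$ exactly when $j$ is even. Fix an expression for each $S$-letter, either as a normal form or as $aka'$ with $a,a'\in A$ in normal form.

Take a cheapest word for $\gamma$, with $m$ $S$-letters, of which $p$ lie in $AkA$. Substitute the fixed expressions. The $p$ occurrences of $k$ cut the word into blocks numbered $0,\dots,p$. Let $m_i$ be the number of $S$-letters from $K\setminus A$ in block $i$. Then
$$m\ge p+\sum_i m_i .$$

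Work from right to left. Use (10) to put each block in normal form, and pass its power of $g$ across $k$ into the next block. The result is
$$\gamma=g^\alpha\,\bar g^{\beta_0}b^{j_0}\,k\,\bar g^{\beta_1}b^{j_1}\cdots k\,\bar g^{\beta_p}b^{j_p},\qquad 0\le j_i\le3,\quad j_i\equiv m_i\pmod 2.$$

In this process each $g$-letter adds its exponent to exactly one of $\alpha,\beta_0,\dots,\beta_p$. It never contributes to a $\beta_i$ with $m_i=0$, because such a block contains only even powers of $b$. All other contributions come from the fixed expressions and from replacing $b^4$ by $g\bar g$. Their absolute values sum to at most $Cm$.

Fix a small $\varepsilon>0$ and put
$$R'=R-C\varepsilon,\qquad\phi(a)=\min\{\varepsilon|a|,\ R+\ell|a|\}.$$
The function $\phi$ is subadditive on $\mathbb Z$. Estimate it by $R+\ell|a|$ on the contributions of $g$-letters, and by $\varepsilon|a|$ on the others. For large $t$ this gives
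$$\|\gamma\|\ \ge\ R'\Big(p+\sum_im_i\Big)+\phi(\alpha)+\sum_{m_i>0}\phi(\beta_i)+\sum_{m_i=0}\varepsilon|\beta_i| .$$

The data $p$, $\alpha$ and $(m_i,j_i,\beta_i)_{0\le i\le p}$ determine $\gamma$. Given $m_i$, there are two choices of $j_i$. Summing over all such data gives
$$\sum_\gamma e^{-\|\gamma\|}\le W\sum_{p\ge0}e^{-R'p}B^{p+1},$$
where
$$W=\sum_{a\in\mathbb Z}e^{-\phi(a)}\le\coth\frac\varepsilon2+W_0,\qquad B=2\coth\frac\varepsilon2+\frac{2W}{e^{R'}-1}.$$
Since $W_0\sim\frac2\theta e^{2R}$,
$$\limsup_{t\to\infty}e^{-R'}B\le\frac4\theta\,e^{2C\varepsilon}.$$
This is less than 1 for small $\varepsilon$, so the series converges for large $t$.

As $\theta>4$ was arbitrary, (9) gives $\limsup e^{3t}\sigma_{X_0}(t)\le4$. Theorem A gives $\liminf e^{3t}\sigma_{X_0}(t)\ge4$. This proves Theorem C. ∎
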